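\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title[Local memory and the wired spanning forest]{Brownian scaling of random walks with local memory on transient lattices}
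\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study random walks with local memory on $\Zb^d$, $d\geq 3$, started from the wired uniform spanning forest oriented toward the walker. The local rule is required to have some noise, but the amount can be arbitrarily small and no symmetry is assumed. We show that, for almost every initial configuration, the walk scales to Brownian motion. Moreover, the limit has the covariance of the simple random walk, whatever the rule is. Chan, Greco, Levine, and Li (2021) obtained a scaling limit for walks that are martingales and left the other case open. Our theorem settles that case in every transient dimension for all their elliptic walks and for their $p$-rotor walk with $0<p<1$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In a \emph{random walk with local memory} (RWLM) \cite{CGLL21} on $\Zb^d$, every vertex holds a \emph{rotor} pointing in one of the $2d$ lattice directions. At each step the walker replaces the direction $e$ of the rotor under it by a new direction $e'$ with probability $M(e,e')$, and then moves in direction $e'$. The doubly stochastic matrix $M$ is called the \emph{mechanism}. A cyclic permutation matrix gives the rotor walk of \cite{PDDK96}, and the constant matrix gives the simple random walk.

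We draw the initial rotors from the \emph{native environment} $\nu$ of Chan, Greco, Levine, and Li (CGLL) \cite{CGLL21}. To obtain it, take a uniform spanning tree of a large box with wired boundary, orient it toward the origin, give the origin an independent uniform rotor, and let the box grow. The rotors seen from the walker then have law $\nu$ at all times.

Scaling limits for these walks have been found in two situations. On $\Zb$, Huss, Levine, and Sava-Huss \cite{HLSH18} showed that the $p$-rotor walk scales to a Brownian motion perturbed at its extrema, with a variance that depends on $p$. On $\Zb^d$, CGLL proved a quenched invariance principle in an ergodic native environment, assuming that every row of $M$ has mean step zero. That assumption makes the walk a martingale. Without it, the walker feels a drift that it has written into the lattice itself, and in low dimensions it meets this drift again on every scale. We show that for $d\geq3$ the drift leaves no trace in the scaling limit.

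Call $M$ \emph{noisy} if $MM^\top$ is irreducible. Let $X_n$ be the position of the walker at time $n$, with $X_0=0$.

\begin{theorem}\label{t:main}
Let $d\geq 3$ and let $M$ be a noisy mechanism. Then, for $\nu$-almost every initial rotor configuration, the process
\[ \big(n^{-1/2}X_{\lfloor nt\rfloor}\big)_{t\geq0} \]
converges in law, in the Skorokhod space, to a Brownian motion with covariance matrix $\frac1d I$.
\end{theorem}

Here are three families of noisy mechanisms.
\begin{enumerate}
\item Every \emph{elliptic} mechanism, meaning one with all entries positive.
\item Any rotor walk, with any cyclic order, in which each update is replaced with probability $\epsilon>0$ by a uniformly random one. Noisy rotor walks were simulated in the plane by Kapri and Dhar \cite{KD09}, who expected random walk behavior in higher dimensions.
\item The \emph{$p$-rotor walk} of CGLL with $0<p<1$. A rotor parallel to $e_i$ picks $j\neq i$ uniformly and makes a quarter turn in the $(i,j)$-plane, counterclockwise with probability $p$. Any two rows of $M$ overlap when $d\geq3$, so $M$ is noisy. This walk is never elliptic, and it is a martingale only for $p=\frac12$.
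\end{enumerate}

The convergence in Theorem~\ref{t:main} comes from a power saving for the accumulated drift. We write $\Eb_\omega$ for expectation given the initial configuration $\omega$.

\begin{theorem}\label{t:drift}
Let $d\geq3$ and let $M$ be a noisy mechanism. There are $\beta>0$ and $C<\infty$, depending on $d$ and $M$, such that
\[ \Big(\int |\Eb_\omega[X_n]|^2\,\nu(d\omega)\Big)^{1/2}\leq Cn^{1/2-\beta}\qquad\forall\ n\geq1. \]
\end{theorem}

Our starting point is the method of Chan \cite{Cha19}, continued in \cite{Cha21}. On a finite graph the uniform spanning forest is stationary for the rotor walk. This forces the expected number of visits to each vertex to be that of the simple random walk, and one then passes to infinite volume. Chan used this to prove transience and to study occupation rates. We use the same principle for the whole state of the system: the expected number of visits to each pair (position, rotor configuration) does not depend on the mechanism (Proposition~\ref{p:occupation}). Likewise, the walks for all mechanisms act on the one space $L^2(\nu)$, where they can be compared with the simple random walk.

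To prove Theorem~\ref{t:drift} we expand the RWLM around the simple random walk. The two dynamics differ only in how they treat the rotor under the walker. An energy identity shows that, for this reason, the expansion converges geometrically for every noisy mechanism. Each term involves only the simple random walk, and is controlled by the decay of correlations under $\nu$. For $d=3$ it is essential that these decay faster than the square of the Green function. Finally, the state-by-state occupation identity shows that the correction terms contribute nothing to the covariance.

Several tools are borrowed. The resolvent method is due to Kipnis and Varadhan \cite{KV86}, and we apply its quenched form from \cite{MW00,DL03,RAS08}. Expansions of a corrector around a solvable operator are familiar in homogenization (e.g.\ \cite{CN00}), and are related to the sector conditions of \cite{Var95,KT17}. There the reference operator is symmetric. Ours is not, since even the simple random walk acts irreversibly on the rotors. The closest result we know for another model is the central limit theorem of Horv\'ath, T\'oth, and Vet\H{o} \cite{HTV12} for a class of myopic self-avoiding walks in $d\geq3$, also in a stationary environment. For recent progress by different methods, see \cite{EK26} on once-reinforced walk in high dimensions and \cite{BP26} on the planar rotor walk with independent rotors.

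The remaining sections are arranged as follows. Section~\ref{s:prelim} fixes notation. Section~\ref{s:finite} proves two identities on finite graphs, and Section~\ref{s:forest} draws their consequences for $\nu$. Section~\ref{s:srw} studies the simple random walk in the native environment. Theorem~\ref{t:drift} is proved in Section~\ref{s:drift} and Theorem~\ref{t:main} in Section~\ref{s:cov}. Section~\ref{s:open} collects questions.

\begin{remark}
The deterministic rotor walk is not noisy, and our theorems do not cover it. The proof also uses $d\geq3$.
\end{remark}

\section{Preliminaries}\label{s:prelim}

From now on $d\geq3$. We write $|x|$ for the supremum norm, $B_L:=\{x\in\Zb^d:|x|\leq L\}$, and $\Ec:=\{\pm e_1,\ldots,\pm e_d\}$. The notation $a\lesssim b$ means $a\leq Cb$ with $C$ depending only on $d$.

A \emph{rotor configuration} is an element $\omega\in\Ec^{\Zb^d}$. We also view it as the directed graph with edges $x\to x+\omega(x)$. Let $(\theta_x\omega)(y):=\omega(x+y)$, and let $\omega^e$ be $\omega$ with the rotor at $0$ set to $e$. A function of $\omega$ is \emph{$L$-local} if it depends only on the rotors in $B_L$, and \emph{local} if this holds for some integer $L\geq1$.

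\begin{definition}[Mechanism]
A \emph{mechanism} is a doubly stochastic matrix $M$ indexed by $\Ec$. We denote by $\kappa$ its $\ell^2$ operator norm on vectors with sum zero.
\end{definition}

Since $\kappa^2$ is the second eigenvalue of the symmetric stochastic matrix $MM^\top$, the mechanism is noisy if and only if $\kappa<1$.

\begin{definition}[Walk and environment]
Given $(X_n,\rho_n)$, the RWLM samples $e$ from $M(\rho_n(X_n),\cdot)$, sets the rotor at $X_n$ to $e$ to obtain $\rho_{n+1}$, and moves to $X_{n+1}:=X_n+e$. The \emph{environment} at time $n$ is $\omega_n:=\theta_{X_n}\rho_n$.
\end{definition}

When $M$ is constant we write $Y_n$ instead of $X_n$. Thus $Y$ is a simple random walk, independent of $\rho_0$, that overwrites each rotor it meets with its exit direction.

\begin{definition}[Green function]
We denote by $\Gc(x,y)$ the expected number of visits to $y$ by the simple random walk from $x$, divided by $2d$.
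\end{definition}

We use the following standard estimates; see \cite[Chapters 2, 4, and 6]{LL10}. Here $\osc$ is the maximum minus the minimum.
\begin{enumerate}[label=(RW\arabic*)]
\item We have $\Pb[Y_n=y]\lesssim n^{-d/2}$ and $\Gc(x,y)\asymp(1+|x-y|)^{2-d}$. Also $\Gc(y,x)/\Gc(y,x')\to1$ as $|y|\to\infty$.
\item If $|y|\geq2\ell\geq2$, the probability that the walk from $y$ hits $B_\ell$ is $\lesssim(\ell/|y|)^{d-2}$, and is at most $1-c$ for some $c=c(d)>0$.
\item If $r\geq4\ell$ and $h$ is harmonic in the interior of $B_r$, then $\osc_{B_\ell}h\lesssim(\ell/r)\max_{B_r}|h|$. If also $h\geq0$, then $\osc_{B_\ell}h\lesssim(\ell/r)h(0)$.
\end{enumerate}

We also use the following limit theorem.

\begin{theorem}[{\cite{MW00,DL03,RAS08}}]\label{t:cited}
Let $(\zeta_k)$ be a stationary ergodic Markov chain with transition operator $Q$. Let $f$ be a bounded $\Rb^d$-valued function with mean zero, and let $A_n:=\sum_{k<n}f(\zeta_k)$. Suppose that $\|\sum_{k<n}Q^kf\|_2=O(n^\alpha)$ for some $\alpha<\frac12$. Then $\Gamma:=\lim n^{-1}\Eb[A_nA_n^\top]$ exists, and for almost every starting state, $(n^{-1/2}A_{\lfloor nt\rfloor})_{t\geq0}$ converges in law to a Brownian motion with covariance $\Gamma$.
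\end{theorem}

\section{Walks with local memory on finite graphs}\label{s:finite}

This section contains the two exact formulas on which the paper rests. Let $\Lambda$ be a box, and let $G_\Lambda$ be obtained from $\Zb^d$ by merging the complement of $\Lambda$ into one vertex $s$. Let $\tau$ be the number of spanning trees of $G_\Lambda$. Orienting them toward $s$ identifies them with the configurations in $\Ec^\Lambda$ that have no directed cycle.

\begin{definition}[Oriented spanning trees]
Let $\W_\Lambda$ be the uniform measure on acyclic configurations in $\Ec^\Lambda$. For $o\in\Lambda$, let $\nu^o_\Lambda$ be the law on $\Ec^\Lambda$ obtained by orienting a uniform spanning tree of $G_\Lambda$ toward $o$ and adding an independent uniform rotor at $o$.
\end{definition}

Fix $a\in\Lambda$. Call a pair $(x,\xi)\in\Lambda\times\Ec^\Lambda$ \emph{admissible} if every directed cycle of $\xi$ contains $x$, and the directed path of $\xi$ from $a$ visits $x$. This property does not depend on $\xi(x)$.

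The next proposition refines the Green function identity \cite[Proposition~3.4]{Cha19}, which is recovered by summing over $\xi$. The counting of predecessors in its proof is the classical one from \cite{AT89,HLM08}.

\begin{proposition}\label{p:occupation}
Let $M$ be an irreducible mechanism. Start the RWLM at $a$ with $\rho_0$ sampled from $\W_\Lambda$, and kill it when it leaves $\Lambda$. Then
\[ \sum_{n\geq0}\Pb[X_n=x,\ \rho_n=\xi]=\frac1\tau\,\one\{(x,\xi)\text{ is admissible}\}. \]
In particular, the left side depends neither on $M$ nor on $\xi(x)$.
\end{proposition}

\begin{proof}
Write $m$ for the right side, $m_0$ for the initial law, and $Q$ for the transition matrix of the killed chain. If a vertex is visited infinitely often, then almost surely so are its neighbors. Hence the walk is eventually killed and $Q^n\to0$. It therefore suffices to show that $m=m_0+mQ$.

The columns of $M$ sum to one, and admissibility of $(x,\xi)$ ignores $\xi(x)$. So $\tau\cdot(mQ)(y,\xi)$ is the number of $x$ such that $x+\xi(x)=y$ and $(x,\xi)$ is admissible. If there is such an $x$, then $(y,\xi)$ is admissible. Thus both sides vanish on inadmissible pairs.

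Now let $(y,\xi)$ be admissible. If $\xi$ has a cycle, it has exactly one. The only possible $x$ is then the predecessor of $y$ on this cycle, this $x$ qualifies, and $m_0(y,\xi)=0$. If $\xi$ is acyclic, then $x$ must precede $y$ on the path from $a$. There is exactly one such $x$ unless $y=a$, in which case there is none and $m_0(y,\xi)=1/\tau$.
\end{proof}

The second formula is the directed form of the transfer current theorem (cf.\ \cite{BP93,Ken19}). For a finite set $A$, a configuration $\eta\in\Ec^A$, and a function $u$, write
\[ \nabla_\eta u(x):=u(x)-u(x+\eta(x))\qquad(x\in A). \]
On functions of two variables, $\nabla_\eta$ acts on the first. Let $\Gc_\Lambda$ be the analogue of $\Gc$ for the walk killed at $s$.

\begin{lemma}\label{l:det}
For $A\subseteq\Lambda$ and $\eta\in\Ec^A$, and for $o\in\Lambda\setminus A$,
\begin{align*}
\W_\Lambda[\omega|_A=\eta]&=\det\big[\nabla_\eta\Gc_\Lambda(x,y)\big]_{x,y\in A},\\
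\nu^o_\Lambda[\omega|_A=\eta]&=\det\big[\nabla_\eta\Gc_\Lambda(x,y)-\nabla_\eta\Gc_\Lambda(x,o)\big]_{x,y\in A}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\Delta$ be the graph Laplacian of $G_\Lambda$ with the row and column of the root deleted, so that $\det\Delta=\tau$. By the directed matrix-tree theorem, the number of oriented trees containing $\eta$ is the determinant of the matrix obtained by replacing row $x$ of $\Delta$ with $\delta_x-\delta_{x+\eta(x)}$ for each $x\in A$. Multiplying that matrix by $\Delta^{-1}$ turns the rows outside $A$ into rows of the identity. So the probability is $\det[\nabla_\eta\Delta^{-1}(x,y)]_{x,y\in A}$. For the root $s$ we have $\Delta^{-1}=\Gc_\Lambda$. For the root $o$ we have
\[ \Delta^{-1}(x,y)=\Gc_\Lambda(x,y)-\Gc_\Lambda(x,o)-\Gc_\Lambda(o,y)+\Gc_\Lambda(o,o).\qedhere \]
\end{proof}

\section{The wired spanning forest and the native environment}\label{s:forest}

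In this section we pass to infinite volume and estimate correlations under $\nu$. Since $\Gc_\Lambda\to\Gc$ as $\Lambda\uparrow\Zb^d$, Lemma~\ref{l:det} shows that the following limits exist.

\begin{definition}[Infinite volume measures]
The \emph{wired spanning forest oriented toward infinity} is $\W:=\lim\W_\Lambda$. The \emph{native environment} is $\nu:=\lim\nu^0_\Lambda$.
\end{definition}

The same lemma shows that $\W$ is translation invariant, and that the law of $\theta_o\omega$ under $\nu^o_\Lambda$ converges to $\nu$ for every $o$. Under $\nu$, the rotor $\omega(0)$ is uniform and independent of the others. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of the complex space $L^2(\nu)$.

Let $\sigma\omega:=\theta_{\omega(0)}\omega$ be the environment after a move along the current rotor. The next fact is the heart of \cite[Theorem~1.1]{CGLL21}, and we include its short proof.

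\begin{lemma}\label{l:stat}
The map $\sigma$ preserves $\nu$. Consequently, $\nu$ is stationary for $(\omega_n)$ under every mechanism.
\end{lemma}

\begin{proof}
A \emph{unicycle} is a choice of an outgoing edge at each vertex of $G_\Lambda$ that has exactly one cycle. The measure $\nu^o_\Lambda$ is induced by the uniform measure on the $2d\tau$ unicycles whose cycle contains $o$. Sort the unicycles for $o=0$ by the predecessor $-e$ of $0$ on the cycle. For a local event $F$ this gives
\[ \nu^0_\Lambda[F]=\sum_{e\in\Ec}\nu^{-e}_\Lambda[\omega(-e)=e,\ \omega\in F]. \]
In the limit, $\nu[F]=\sum_e\nu[\omega(0)=e,\ \theta_e\omega\in F]=\nu[\sigma^{-1}F]$. Updating $\omega(0)$ by a doubly stochastic matrix also preserves $\nu$.
\end{proof}

The infinite volume form of Proposition~\ref{p:occupation} will be used in Section~\ref{s:cov}.

\begin{corollary}\label{c:occupation}
Let $g$ be a local function with $\sum_eg(\omega^e)=0$ for all $\omega$. For the simple random walk from $0$ with $\rho_0$ sampled from $\W$,
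\[ \sum_{n\geq0}\Eb_\W[g(\omega_n);\,Y_n=x]=0\qquad\forall\ x\in\Zb^d. \]
\end{corollary}

\begin{proof}
For the walk killed outside a large box $\Lambda$ and started from $\W_\Lambda$, the sum vanishes because the occupation measure in Proposition~\ref{p:occupation} does not depend on $\xi(x)$. Each term converges as $\Lambda\uparrow\Zb^d$, and is dominated by the summable sequence $\|g\|_\infty\Pb[Y_n=x]$.
\end{proof}

The main estimate of this section is the following.

\begin{proposition}\label{p:mix}
There is $C_0=C_0(d)$ with the following property. Let $\ell\geq1$, let $|x_1|,|x_2|\geq C_0\ell$, and let $F_i$ depend only on the rotors in $x_i+B_\ell$. Put $\delta_i:=(\ell/|x_i|)^{d-1}$.
\begin{enumerate}
\item We have $|\int F_1\,d\nu-\int F_1\,d\W|\lesssim\delta_1\|F_1\|_\infty$.
\item If $D:=|x_1-x_2|\geq C_0\ell$ and $\delta:=(\ell/D)^{d-1}$, then
\[ |\Cov_\nu(F_1,F_2)|\lesssim(\delta^2+\delta_1\delta_2)\,\|F_1\|\,\|F_2\|. \]
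\end{enumerate}
\end{proposition}

We prepare for the proof with a lemma. Let $A=x_0+B_\ell$ and $\widehat A=x_0+B_{2\ell}$, and let $\eta\in\Ec^A$ be acyclic. Let $K:=[\nabla_\eta\Gc(x,y)]_{x,y\in A}$. For $w\in\Rb^A$ write $\Gc w:=\sum_y\Gc(\cdot,y)w(y)$, so that $Kw=\nabla_\eta\Gc w$.

\begin{lemma}\label{l:charge}
The matrix $K$ is invertible. For $u$ harmonic in the interior of $\widehat A$, put
\[ w:=K^{-1}\nabla_\eta u,\qquad Tu:=\Gc w,\qquad q(u):=\sum_{x\in A}w(x). \]
Then, for $|y-x_0|\geq2\ell$,
\[ |Tu(y)|\lesssim\Big(\frac{\ell}{|y-x_0|}\Big)^{d-2}\osc_{\widehat A}u,\qquad\quad|q(u)|\lesssim\ell^{d-2}\osc_{\widehat A}u. \]
\end{lemma}

\begin{proof}
Suppose that $Kw=\nabla_\eta u$. Let $h:=\Gc w$ and $m:=\max_A|h|$. The function $h$ is harmonic off $A$ and vanishes at infinity. So $|h(y)|$ is at most $m$ times the probability of hitting $A$ from $y$.

Consider the walk that follows $\eta$ on $A$ and takes simple random walk steps elsewhere. Started in $A$, it reaches the boundary of $\widehat A$ almost surely, since $\eta$ is acyclic. Until then, $u-h$ evaluated along this walk is a martingale. Optional stopping and (RW2) give $m\leq\osc_{\widehat A}u+(1-c)m$, so $m\lesssim\osc_{\widehat A}u$.

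Taking $u=0$ shows that $K$ is injective. The bound on $Tu$ follows from (RW2). Dividing it by $\Gc(y,x_0)$ and letting $|y|\to\infty$ gives the bound on $q(u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mix}]
Let $\eta_i$ be a configuration on $A_i:=x_i+B_\ell$. Configurations with a cycle have probability zero under both measures, so assume that $\eta_i$ is acyclic. Let $K_i,T_i,q_i$ be as in Lemma~\ref{l:charge}, and let $u_0:=\Gc(\cdot,0)$. By Lemma~\ref{l:det} and the formula for a rank one perturbation of a determinant,
\begin{equation}\label{e:rankone}
\nu[\eta_i]=(1-q_i(u_0))\det K_i=(1-q_i(u_0))\,\W[\eta_i].
\end{equation}
By (RW1) and (RW3) we have $\osc_{\widehat A_i}u_0\lesssim\ell^{2-d}\delta_i$. Hence $|q_i(u_0)|\lesssim\delta_i$, which proves (i).

For (ii), let $K$ be the matrix $\nabla_\eta\Gc$ for $\eta=\eta_1\cup\eta_2$, with off-diagonal blocks $K_{12}$ and $K_{21}$. Then
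\[ \det K=\det K_1\det K_2\det(I-J),\qquad J:=K_1^{-1}K_{12}K_2^{-1}K_{21}. \]
Let $\Sigma_i$ be the boundary of the cube $x_i+B_{\lfloor D/4\rfloor}$, and let $p_i(x,z)$ be the probability that the simple random walk from $x$ first hits $\Sigma_i$ at $z$. Define
\[ \Theta_i(y,z):=\big(T_i\,p_i(\cdot,z)\big)(y)\qquad(y\in\Sigma_{3-i},\ z\in\Sigma_i). \]
If $w$ is supported on $A_{3-i}$, then inside $\Sigma_i$ the function $\Gc w$ is the harmonic extension of its values on $\Sigma_i$. By cyclicity of the trace, it follows that $\tr J^k=\tr(\Theta_1\Theta_2)^k$. By (RW3) and Lemma~\ref{l:charge},
\[ |\Theta_i(y,z)|\lesssim\delta\,p_i(x_i,z). \]
Since $p_i(x_i,\cdot)$ is a probability measure, $|\tr J^k|\leq(C\delta)^{2k}$ for all $k\geq1$. For large $C_0$ we conclude that
\begin{equation}\label{e:detratio}
\det(I-J)=\exp\Big(-\sum_{k\geq1}\frac{\tr J^k}{k}\Big)=1+O(\delta^2).
\end{equation}

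In particular $K$ is invertible. As in \eqref{e:rankone}, we have $\nu[\eta]=(1-q)\det K$, where $q$ is the sum of the entries of $(w_1,w_2):=K^{-1}\nabla_\eta u_0$. The functions $h_i:=\Gc w_i$ satisfy $h_i=T_i(u_0-h_{3-i})$. Let $o_i:=\osc_{\widehat A_i}(u_0-h_{3-i})$. Lemma~\ref{l:charge} and (RW3) give $\osc_{\widehat A_i}h_{3-i}\lesssim\delta o_{3-i}$, and therefore
\[ o_i\lesssim\ell^{2-d}\delta_i+\delta o_{3-i}. \]
For large $C_0$ this implies $o_1+o_2\lesssim\ell^{2-d}(\delta_1+\delta_2)$. Thus
\[ q=q_1(u_0-h_2)+q_2(u_0-h_1)=q_1(u_0)+q_2(u_0)+O(\delta\delta_1+\delta\delta_2). \]
Together with \eqref{e:rankone} and \eqref{e:detratio}, this yields
\[ \Big|\frac{\nu[\eta_1\cup\eta_2]}{\nu[\eta_1]\,\nu[\eta_2]}-1\Big|\lesssim\delta^2+\delta_1\delta_2+\delta\delta_1+\delta\delta_2. \]
If $D\leq2|x_1|$ then $\delta_1\lesssim\delta$. Otherwise $|x_2|\leq2D$ and $\delta\lesssim\delta_2$. In both cases $\delta\delta_1\lesssim\delta^2+\delta_1\delta_2$, and the same holds for $\delta\delta_2$. Summing over $\eta_1,\eta_2$ proves (ii).
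\end{proof}

\section{The simple random walk in the native environment}\label{s:srw}

In this section $(\omega_n)$ is always the environment of the simple random walk, with $\omega_0$ sampled from $\nu$. We introduce the operator that drives our expansion, and show that it is a contraction which nearly preserves locality.

Define operators on $L^2(\nu)$ by
\[ Sf(\omega):=f(\sigma\omega),\qquad\Pi f(\omega):=\frac1{2d}\sum_{e\in\Ec}f(\omega^e),\qquad P:=\Pi S. \]
Then $S$ is an isometry by Lemma~\ref{l:stat}, $\Pi$ is an orthogonal projection, and $P$ is the transition operator of $(\omega_n)$. Let $\Pi^\perp:=I-\Pi$ and let $\Kc$ be its range. So $\Kc$ consists of the functions that average to zero over the rotor under the walker.

To keep track of the position of the walker we add a Fourier parameter. For $k\in\Rb^d$ let $S_kf(\omega):=e^{ik\cdot\omega(0)}Sf(\omega)$, which is again an isometry. Throughout, $z\in(0,1)$ and $\lambda:=1-z$.

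\begin{definition}[Response operator]
Let
\[ H_{z,k}:=(I-z\Pi S_k)^{-1},\qquad R_{z,k}:=z\,\Pi^\perp S_kH_{z,k}. \]
We omit $k$ when it is $0$, and call $R_z$ the \emph{response operator}.
\end{definition}

In words, $R_zg$ measures how the expectation of $\sum_{n\geq1}z^ng(\omega_n)$ depends on the first step of the walk.

\begin{lemma}\label{l:energy}
For $g\in\Kc$ and $f\in L^2(\nu)$,
\begin{gather}
\|R_{z,k}g\|^2+(1-z^2)\|H_{z,k}g\|^2=\|g\|^2,\label{e:energy}\\
\|R_{z,k}f\|\leq(2/\lambda)^{1/2}\|f\|.\label{e:smooth}
\end{gather}
\end{lemma}

\begin{proof}
Let $h:=H_{z,k}f$. Then $z\Pi S_kh=h-f$, so
\[ \|R_{z,k}f\|^2=z^2\|h\|^2-\|h-f\|^2. \]
If $f\in\Kc$, then $f$ is orthogonal to $h-f$, and \eqref{e:energy} follows. In general the right side is at most $2\|f\|\|h\|\leq2\|f\|^2/\lambda$.
\end{proof}

By \eqref{e:energy}, $\lambda^{1/2}\|H_zg\|\leq\|g\|$ on $\Kc$. For local $g$ we can improve this by a power, and the improvement depends only on the ratio of the scales $L$ and $\lambda^{-1/2}$.

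\begin{lemma}\label{l:decay}
If $g\in\Kc$ is $L$-local, then $\lambda^{1/2}\|H_zg\|\lesssim(L^2\lambda)^{1/4}\|g\|$.
\end{lemma}

\begin{proof}
We may assume that $\|g\|=1$ and $L^2\lambda\leq1$. The walk overwrites the rotor $\omega_n(0)$ without reading it. Since $g\in\Kc$, it follows that
\begin{equation}\label{e:orth}
\Eb\big[g(\omega_n)\,\overline{g(\omega_m)}\,b(Y_m-Y_n)\big]=0
\end{equation}
for all $n<m$ and all bounded $b$. With $b=1$ this gives
\begin{equation}\label{e:head}
\Big\|\sum_{n<L^2}z^nP^ng\Big\|\leq L.
\end{equation}

Now fix an integer $m\geq L^2$, and let $f:=\sum_{m\leq n<2m}z^nP^ng$. We split $f$ according to the position of the walker. For $x\in\Zb^d$ let
\[ A_x:=\sum_{m\leq n<2m}z^ng(\omega_n)\one\{Y_n\in x+B_L\},\qquad f_x:=\Eb[A_x\mid\omega_0]. \]
Then $f=|B_L|^{-1}\sum_xf_x$, and $f_x$ depends only on the rotors in $x+B_{2L}$. By \eqref{e:orth} with $b(y)=|B_L\cap(y+B_L)|$,
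\[ \sum_x\Eb|A_x|^2\leq z^{2m}m|B_L|. \]
The probability that $Y$ visits $x+B_L$ during $[m,2m)$ is $\lesssim(L^2/m)^{(d-2)/2}$. Indeed, after such a visit the walk spends expected time at least $cL^2$ in $x+B_{2L}$ before time $3m$, while by (RW1) its expected time there during $[m,3m)$ is $\lesssim L^dm^{1-d/2}$. As $Y$ is independent of $\omega_0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:square}
\sum_x\|f_x\|^2\lesssim z^{2m}m\,L^d\,(L^2/m)^{1/2}.
\end{equation}

Let $a(x):=(L/(L+|x|))^{d-1}$. Since $2(d-1)>d$, we have $\sum_xa(x)^2\lesssim L^d$. For $|x|,|x'|\geq2C_0L$,
\[ |\Cov_\nu(f_x,f_{x'})|\lesssim\big(a(x-x')^2+a(x)a(x')\big)\|f_x\|\|f_{x'}\|. \]
This is Proposition~\ref{p:mix}(ii) if $|x-x'|\geq2C_0L$, and the Cauchy--Schwarz inequality otherwise. The kernel in parentheses has norm $\lesssim L^d$ on $\ell^2(\Zb^d)$. So the sum of $f_x$ over $|x|\geq2C_0L$ has variance $\lesssim L^d\sum_x\|f_x\|^2$. The remaining sum has $O(L^d)$ terms and obeys the same bound. Since $f$ has mean zero, \eqref{e:square} gives
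\[ \|f\|\lesssim L^{-d/2}\Big(\sum_x\|f_x\|^2\Big)^{1/2}\lesssim z^mm^{1/4}L^{1/2}. \]
Summing over $m=2^jL^2$, $j\geq0$, and adding \eqref{e:head}, we get $\|H_zg\|\lesssim L^{1/2}\lambda^{-1/4}$.
\end{proof}

\begin{lemma}\label{l:cauchy}
If $g\in\Kc$ is $L$-local and $z\leq z'<1$, then
\[ \|R_{z'}g-R_zg\|\lesssim(L^2\lambda)^{1/4}\|g\|. \]
\end{lemma}

\begin{proof}
The resolvent identity gives
\[ R_{z'}g-R_zg=(z'-z)\big(R_{z'}P+\Pi^\perp S\big)H_zg. \]
If $1-z'\geq\lambda/2$, then by \eqref{e:smooth} the norm is $\lesssim\lambda^{1/2}\|H_zg\|$, and Lemma~\ref{l:decay} applies. The general case follows by halving $\lambda$ repeatedly and summing a geometric series.
\end{proof}

Let $E_L$ be conditional expectation under $\nu$ given the rotors in $B_L$. This is the orthogonal projection onto $L$-local functions. Because $\omega(0)$ is independent of the other rotors, $E_L$ commutes with every matrix acting on $\omega(0)$. In particular it preserves $\Kc$.

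\begin{lemma}\label{l:local}
If $g\in\Kc$ is $L$-local, then for all $z$ and all integers $r\geq1$,
\[ \|R_zg-E_rR_zg\|\lesssim(L/r)^{1/3}\|g\|. \]
\end{lemma}

\begin{proof}
We may assume that $\|g\|=1$ and $r\geq2L$. We first show that
\begin{equation}\label{e:lip}
\|R_{z,k}g-R_zg\|\lesssim|k|\lambda^{-1/2}.
\end{equation}
By \eqref{e:energy} we may assume $|k|\leq\lambda^{1/2}$. Let $h:=H_zg$, so that $\|h\|\leq\lambda^{-1/2}$, and let $\psi(\omega):=e^{ik\cdot\omega(0)}-1$. Then $H_{z,k}g-h=H_{z,k}f$, where
\[ f:=z\Pi(\psi\,Sh)=\Pi(\psi\,R_zg)+z(\Pi\psi)\,Ph. \]
We have $|\psi|\lesssim|k|$. Since the directions in $\Ec$ sum to zero, we also have $|\Pi\psi|\lesssim|k|^2$. Hence $\|f\|\lesssim|k|$. Now
\[ R_{z,k}g-R_zg=R_{z,k}f+z\Pi^\perp(\psi\,Sh), \]
and \eqref{e:lip} follows from \eqref{e:smooth}.

Fix a smooth function $\chi(y)=\int e^{ik\cdot y}\widehat\chi(k)\,dk$ supported in $[-1,1]^d$ with $\chi(0)=1$. Let $D:=r-L$ and
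\[ g':=\int\widehat\chi(k)\,R_{z,k/D}\,g\,dk. \]
Expanding the resolvent shows that $g'$ is $\Pi^\perp$ applied to
\[ \omega\mapsto\sum_{n\geq1}z^n\,\Eb_\omega\big[\chi(Y_n/D)\,g(\omega_n)\mid Y_1=\omega(0)\big]. \]
For a given path, $g(\omega_n)$ depends on $\omega$ only through its rotors in $Y_n+B_L$. So $g'$ is $r$-local, and \eqref{e:lip} gives
\begin{equation}\label{e:cutoff}
\|R_zg-E_rR_zg\|\leq\|R_zg-g'\|\lesssim r^{-1}\lambda^{-1/2}.
\end{equation}

Let $\lambda_0:=L^{-2/3}r^{-4/3}$, so that $r^{-1}\lambda_0^{-1/2}=(L^2\lambda_0)^{1/4}=(L/r)^{1/3}$. If $\lambda\geq\lambda_0$, the lemma follows from \eqref{e:cutoff}. Otherwise, use Lemma~\ref{l:cauchy} to replace $z$ by $1-\lambda_0$, and then apply \eqref{e:cutoff}.
\end{proof}

\section{Bounding the accumulated drift}\label{s:drift}

In this section we prove Theorem~\ref{t:drift}. Let $M$ be a noisy mechanism, acting on $L^2(\nu)$ by $Mf(\omega):=\sum_eM(\omega(0),e)f(\omega^e)$. Let $N:=M-\Pi$. Since $M$ is doubly stochastic,
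\[ N=\Pi^\perp N\Pi^\perp,\qquad\|N\|=\kappa<1. \]
The environment of the RWLM has transition operator
\[ U:=MS=P+NS. \]

Fix a Euclidean unit vector $t\in\Rb^d$, and let $v(\omega):=t\cdot\omega(0)$. Then $v\in\Kc$. The expected step in direction $t$ is the $1$-local function $\varphi:=Mv=Nv\in\Kc$.

By \eqref{e:energy}, the operator $NR_z$ has norm at most $\kappa$ on $\Kc$. We can therefore define
\begin{equation}\label{e:neumann}
g_z:=\sum_{j\geq0}(NR_z)^j\varphi\ \in\Kc.
\end{equation}
We have $(I-zU)H_zg_z=g_z-NR_zg_z=\varphi$. That is,
\begin{equation}\label{e:compare}
(I-zU)^{-1}\varphi=H_zg_z.
\end{equation}
This expresses the resolvent of the RWLM through that of the simple random walk. The function $g_z$ is not local, but it is close enough to being local for Lemma~\ref{l:decay} to be used.

\begin{proposition}\label{p:resolvent}
There are $\beta>0$ and $C<\infty$, depending on $d$ and $\kappa$, such that
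\[ \|(I-zU)^{-1}\varphi\|\leq C\lambda^{-1/2+\beta}\qquad\forall\ z\in(0,1). \]
\end{proposition}

\begin{proof}
For $g\in\Kc$ let
\[ \|g\|_*:=\|g\|+\sup_{r\geq1}r^{1/5}\|g-E_rg\|. \]
Suppose that $\|g\|_*\leq1$. Write $g=\sum_{i\geq0}g^{(i)}$ with $g^{(0)}:=E_1g$ and $g^{(i)}:=E_{2^i}g-E_{2^{i-1}}g$. Then $g^{(i)}\in\Kc$ is $2^i$-local and $\|g^{(i)}\|\lesssim2^{-i/5}$. Lemmas~\ref{l:energy}, \ref{l:decay}, and \ref{l:local} give
\begin{align*}
\|R_zg-E_rR_zg\|&\lesssim\sum_i2^{-i/5}\min\{1,(2^i/r)^{1/3}\}\lesssim r^{-1/5},\\
\lambda^{1/2}\|H_zg\|&\lesssim\sum_i2^{-i/5}\min\{1,(4^i\lambda)^{1/4}\}\lesssim\lambda^{1/10}.
\end{align*}
Since $N$ is a contraction commuting with $E_r$, the first line shows that $\|NR_zg\|_*\leq C_1\|g\|_*$ for some $C_1=C_1(d)\geq1$ and all $z$. Also $\|\varphi\|_*\leq1$. We now have two bounds on each term of \eqref{e:neumann}, one from \eqref{e:energy} and one from the second line:
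\[ \lambda^{1/2}\|H_z(NR_z)^j\varphi\|\lesssim\min\{\kappa^j,\ C_1^j\lambda^{1/10}\}\leq(\kappa^{1-\gamma}C_1^\gamma)^j\lambda^{\gamma/10} \]
for every $\gamma\in(0,1)$. Choose $\gamma$ so small that $\kappa^{1-\gamma}C_1^\gamma<1$. Summing over $j$ and using \eqref{e:compare} proves the proposition with $\beta=\gamma/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:drift}]
Let $n\geq2$, take $\lambda=1/n$, and let $h:=(I-zU)^{-1}\varphi$. Then $\varphi=(I-U)h+\lambda Uh$, so
\[ t\cdot\Eb_\omega[X_n]=\sum_{j<n}U^j\varphi=(I-U^n)h+\lambda\sum_{j=1}^nU^jh. \]
Since $U$ is a contraction, the right side has norm at most $3\|h\|$. Apply Proposition~\ref{p:resolvent} with $t=e_1,\ldots,e_d$.
\end{proof}

\section{Convergence to Brownian motion}\label{s:cov}

In this section we prove Theorem~\ref{t:main}. Two things remain to be done: we must check ergodicity, and we must compute the covariance. For elliptic mechanisms the first is \cite[Theorem~1.2]{CGLL21}.

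\begin{lemma}\label{l:ergodic}
If $M$ is noisy, every $f\in L^2(\nu)$ with $Uf=f$ is constant.
\end{lemma}

\begin{proof}
We have
\[ \|Sf\|^2=\|Uf\|^2\leq\|\Pi Sf\|^2+\kappa^2\|\Pi^\perp Sf\|^2. \]
As $\kappa<1$, this forces $\Pi^\perp Sf=0$, and so $Pf=f$. It suffices to show that $P^nF\to\int F\,d\nu$ in $L^2(\nu)$ for every $L$-local $F$, because such functions are dense and $P$ is a contraction.

Write $P^nF=\sum_y\Pb[Y_n=y]F_{n,y}$, where $F_{n,y}$ is bounded by $\|F\|_\infty$ and depends only on the rotors in $y+B_L$. If $Y'$ is an independent copy of $Y$, then $|Y_n|$, $|Y_n'|$, and $|Y_n-Y'_n|$ tend to infinity in probability. By Proposition~\ref{p:mix}(ii), the variance of $P^nF$ tends to zero.
\end{proof}

The operators $R_z$ are contractions on $\Kc$, and local functions are dense in $\Kc$. By Lemma~\ref{l:cauchy}, the limit
\[ Rg:=\lim_{z\uparrow1}R_zg \]
exists in norm for every $g\in\Kc$. The next proposition is the reason that the covariance does not depend on the mechanism. It is here that we use the occupation identity.

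\begin{proposition}\label{p:orth}
We have $\langle v,Rg\rangle=0$ for every $g\in\Kc$.
\end{proposition}

\begin{proof}
By density we may assume that $g$ is real and $L$-local, and that $\sum_eg(\omega^e)=0$ for every $\omega$. Let $(\omega_n)$ be the environment of the simple random walk. Under $\nu$, the pair $(\omega(0),\sigma\omega)$ has the law of $(Y_1,\omega_1)$. Hence
\[ \langle v,R_zg\rangle=\sum_{m\geq1}z^m\,t\cdot\Eb_\nu[Y_1\,g(\omega_m)]. \]
By stationarity, $\sum_{m=1}^n\Eb_\nu[Y_1g(\omega_m)]=\Eb_\nu[Y_ng(\omega_n)]$. By Abel's theorem it suffices to show that this tends to zero.

Given the path, $g(\omega_n)$ is a function of the initial rotors in $Y_n+B_L$. Proposition~\ref{p:mix}(i) therefore gives, with a constant depending on $g$,
\[ \big|\Eb_\nu[Y_ng(\omega_n)]-\Eb_\W[Y_ng(\omega_n)]\big|\leq C\,\Eb\big[(1+|Y_n|)^{2-d}\big]\longrightarrow0. \]
So we may start from $\W$ instead of $\nu$.

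We now reverse the path. Let $Z$ be a simple random walk from $0$, and let $\omega$ be an independent sample of $\W$. For each $y\in\{Z_1,\ldots,Z_n\}$, replace $\omega(y)$ by $Z_{m-1}-Z_m$, where $m\geq1$ is the first time with $Z_m=y$. Let $\Phi_n$ be the conditional expectation, given $Z$, of $g$ evaluated at the resulting configuration. Set $\Phi_{-1}:=0$. Taking $Z_m=Y_{n-m}-Y_n$ turns last exits into first entrances. Since $\W$ is translation invariant,
\begin{equation}\label{e:reverse}
\Eb_\W[g(\omega_n);\,Y_n=-y]=\Eb[\Phi_n;\,Z_n=y].
\end{equation}
The variable $\Phi_n$ is bounded and is determined by $Z_0,\ldots,Z_n$. Moreover $\Phi_n=\Phi_{n-1}$ unless $Z_n\in B_L$. By transience, the series
\[ F(y):=\sum_{n\geq0}\Eb[\Phi_n;\,Z_n=y],\qquad b(y):=\sum_{n\geq0}\Eb[\Phi_n-\Phi_{n-1};\,Z_n=y] \]
converge absolutely. The Markov property gives
\[ b(y)=F(y)-\frac1{2d}\sum_{e\in\Ec}F(y-e). \]
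Corollary~\ref{c:occupation} and \eqref{e:reverse} say that $F\equiv0$, and so $b\equiv0$. Finally, since $Z$ is a martingale,
\[ \Eb[Z_n\Phi_n]=\sum_{m=0}^n\Eb[Z_m(\Phi_m-\Phi_{m-1})]\longrightarrow\sum_{y\in B_L}y\,b(y)=0. \]
By \eqref{e:reverse}, the left side equals $-\Eb_\W[Y_ng(\omega_n)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\zeta_n$ be the environment of the RWLM after the rotor at $X_n$ has been updated and before the walker has moved. This Markov chain has transition operator $SM$ and stationary law $\nu$, and
\[ X_n=\sum_{j<n}\zeta_j(0). \]
If $SMf=f$, then $Mf$ is $U$-invariant. By Lemma~\ref{l:ergodic} it is constant, and hence so is $f$. The chain is thus ergodic. Since $(SM)^jv=SU^{j-1}\varphi$ for $j\geq1$, Theorem~\ref{t:drift} verifies the hypothesis of Theorem~\ref{t:cited}.

We obtain convergence to a Brownian motion with some covariance $\Gamma$ for $\nu$-almost every $\zeta_0$. For $\nu$-almost every $\omega$, all $2d$ configurations $\omega^e$ are among these starting states. The law of the walk from $\omega$ is a mixture of the laws with $\zeta_0=\omega^e$, so the convergence holds for $\nu$-almost every $\omega$.

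To compute $\Gamma$, let $c_j:=\langle v,(SM)^jv\rangle$. By stationarity,
\[ \frac{(1-z)^2}{z}\sum_{n\geq1}z^n\,\Eb_\nu[(t\cdot X_n)^2]=c_0+2\sum_{j\geq1}z^jc_j. \]
The left side tends to $t^\top\Gamma t$ as $z\uparrow1$, and $c_0=1/d$. By \eqref{e:compare} and the fact that $v\in\Kc$,
\[ \sum_{j\geq1}z^jc_j=z\,\langle v,S(I-zU)^{-1}\varphi\rangle=\langle v,R_zg_z\rangle. \]
Each term of \eqref{e:neumann} converges in norm as $z\uparrow1$, and the $j$-th term has norm at most $\kappa^j$. So $g_z$ converges to some $g_1\in\Kc$, and $\langle v,R_zg_z\rangle\to\langle v,Rg_1\rangle$. This limit is zero by Proposition~\ref{p:orth}. Hence $t^\top\Gamma t=1/d$ for every unit vector $t$, that is, $\Gamma=\frac1dI$.
\end{proof}

\section{Some open questions}\label{s:open}

The proof leaves three natural directions.
\begin{enumerate}[label=(\arabic*)]
\item Does the deterministic rotor walk on $\Zb^3$, averaged over $\nu$, scale to Brownian motion? The covariance in Theorem~\ref{t:main} stays equal to $\frac13I$ as the noise tends to zero, but the series \eqref{e:neumann} loses its uniform convergence at $\kappa=1$.
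\item Does Theorem~\ref{t:main} hold for almost every configuration sampled from $\W$, or for almost every configuration of independent uniform rotors?
\item What is the true order of $\Eb_\omega[X_n]$? Our exponent $\beta$ tends to zero as $\kappa\to1$, and we do not know whether the optimal exponent depends on the mechanism.
\end{enumerate}

\end{document}
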